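\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\CH}{\operatorname{CH}\nolimits}
\newcommand{\Gr}{\operatorname{Gr}\nolimits}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\N}{\widetilde{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{A short proof of Vial's theorems on\\ the niveau filtration and Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a Lefschetz-type hypothesis and a nilpotence hypothesis, Vial
decomposed the diagonal of a smooth projective variety along the niveau
filtration on its homology and described the action of the summands on
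Chow groups. We give a short proof of these results with unchanged
hypotheses and conclusions. It uses only classical Hodge theory and
elementary algebra. In particular it does without the semisimplicity of
numerical motives, the finite-dimensionality of motives of curves, and
algebraic Lefschetz decompositions on the auxiliary varieties.

\medskip
\noindent\textit{2020 Mathematics Subject Classification 14C15, 14C25, 14C30}
\end{abstract}

\section*{Introduction}

The conjectures of Bloch and Beilinson predict that if the homology of a
variety $X$ comes from varieties of small dimension, then so do its Chow
groups. Vial \cite{Vial} made this precise by means of the niveau
filtration $\N$, refining a decomposition of Kahn, Murre and Pedrini
\cite[\S7.7]{KMP}. Under a condition $(\star)$ of Lefschetz type, he
showed that the projector onto $\Gr^j_{\N}H_i(X)$ is algebraic and
factors through a variety $Z_{i,j}$ of dimension $i-2j$. His main general
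result adds a nilpotence condition $(\star\star)$, lifts these projectors
to rational equivalence, and establishes six properties of any such lift.
We reprove both statements, which are Theorems \ref{T1} and \ref{T2} below.

The proof of Theorem \ref{T1} in \cite{Vial} has two branches, one for
each alternative in $(\star)$. One of them makes the whole Lefschetz
decomposition of the middle homology of $Z_{i,j}$ algebraic, by a lemma of
Charles \cite[Lemma 7]{Charles}, so that correspondences from $Z_{i,j}$
acquire algebraic adjoints. Later accounts keep this feature. Laterveer,
Nagel and Peters \cite[Prop.~4.3]{LNP} build the existence of adjoints
into a modified filtration, and Barbieri-Viale \cite[\S1]{BV} constructs
algebraic polarizations on the auxiliary varieties for a statement in
coniveau one. We observe that this branch is unnecessary: under
\emph{either} alternative, the non-primitive classes of $Z_{i,j}$ are sent
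to the next step of the filtration (Lemma \ref{drop}). The argument of
Vial's other branch then covers every case.

The larger saving is in Theorem \ref{T2}. To identify homological and
Abel--Jacobi equivalence, Vial constructs a second family of Chow
idempotents, factoring through curves \cite[Th.~1.15]{Vial}. This rests on
Jannsen's semisimplicity theorem \cite{Jannsen92} and on Kimura's theory
\cite{Kimura}, or alternatively on the construction of \cite{VialJac}.
(Kahn's refined decomposition of threefolds \cite{Kahn} also uses
semisimplicity.) The given idempotents are then compared with the new ones
through the conjugacy of lifts and two lemmas on kernels. We replace all
of this by the remark that the image of any lift embeds in a Chow group of
$Z_{i,j}$ (Lemma \ref{detect}). The assertions about Chow groups then
reduce to facts about fundamental classes and divisors on $Z_{i,j}$.

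The individual devices are not new. Combining the Hodge--Riemann relations
with the Cayley--Hamilton theorem goes back to Lieberman and Kleiman
\cite{Lieberman,Kleiman68}; for its use with a correspondence and its
transpose, see also \cite{Voisin,Charles,Fu}. Lemma \ref{poly} is the
usual polynomial construction of idempotents, and the unit in Lemma
\ref{detect} is of the kind commonly used to compare idempotents modulo a
nilpotent ideal, cf.\ \cite[Lemma 5.4]{Jannsen94}. Testing cycles on
divisors is an idea used throughout \cite{Vial,VialJac}, in the line of
Murre \cite{Murre}.

Section 1 contains the statements and the complete proofs; no result of
\cite{Vial} is used. Section 2 consists of two remarks.

\paragraph{Notations.}
Varieties are smooth, projective and of pure dimension over a subfield $k$
of $\C$, and may be disconnected. We fix one, $X$, of dimension $d$. Chow
groups and singular (co)homology have rational coefficients. We identify
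$H_m(Y)$ with $H^{2\dim Y-m}(Y)$ and write $\langle-,-\rangle$ for the
intersection pairing.

A correspondence \emph{of degree $j$} from $Y$ to $X$ is an element of
$\CH_{\dim Y+j}(Y\times X)$. It induces maps $\CH_l(Y)\to\CH_{l+j}(X)$ and
$H_m(Y)\to H_{m+2j}(X)$, the latter being a morphism of Hodge structures
up to a Tate twist. Composition and action are both written as
juxtaposition. On any variety, $L$ is the correspondence of degree $-1$
given by intersecting with a hyperplane. We write $R$ for the ring
$\CH_d(X\times X)$, with unit $1=\Delta_X$. An element of $R$ is
homologically trivial exactly when it acts as zero on $H_*(X)$. Finally,
$\cl$ is the cycle class map and
$\AJ:\CH_l(Y)_{\mathrm{hom}}\to J_l(Y)\otimes\Q$ is the Abel--Jacobi map
to the intermediate Jacobian of $Y(\C)$.

\section{Niveau projectors on homology and on Chow groups}

\subsection*{Statement of the results}

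The \emph{niveau} and \emph{coniveau} filtrations are
\[
\N^jH_i(X)=\sum_{\Gamma\in\CH^{d-j}(Y\times X)}\Gamma H_{i-2j}(Y),
\qquad
N^jH_i(X)=\sum_{\Gamma\in\CH_{i-j}(Y\times X)}\Gamma H^{i-2j}(Y),
\]
where $Y$ ranges over all varieties. The first sum is over the
correspondences of degree $j$, so a correspondence of degree $m$ carries
$\N^j$ into $\N^{j+m}$. The filtration $\N$ consists of sub-Hodge
structures and is decreasing (replace $\Gamma$ by $\{0\}\times\Gamma$ on
$\mathbf{P}^1\times Y\times X$). Moreover $\N^0H_i(X)=H_i(X)$, and
$\N^jH_i(X)=0$ for $j>i/2$.

Let $0\le j\le i/2$. Passing to a linear section (weak Lefschetz) or to a
product with a projective space, we may take $\dim Y=i-2j$ in the first
sum. A finite disjoint union then gives a \emph{presentation} of
$\N^jH_i(X)$, by which we mean a variety $Z$ of dimension $i-2j$ and a
correspondence $\Gamma$ of degree $j$ with
$\Gamma H_{i-2j}(Z)=\N^jH_i(X)$.

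A variety $Y$ of dimension $m$ satisfies $\mathrm{B}_a$, for $a\le m$, if
the inverse of $L^{m-a}:H_{2m-a}(Y)\to H_a(Y)$ is induced by a
correspondence $\Lambda_a$ of degree $m-a$. It satisfies $\mathrm{B}$ if
this holds for every $a\le m$. Vial's two conditions are the following.
\begin{itemize}
\item[$(\star)$] $X$ satisfies $\mathrm{B}$, and for all $i\le d$ and
$1\le j\le i/2$, either $\N^jH_i(X)$ has a presentation whose variety
satisfies $\mathrm{B}_a$ for all $a\le i-2j-2$, or
$N^{j+1}H_i(X)=\N^{j+1}H_i(X)$.
\item[$(\star\star)$] The ideal of homologically trivial elements of $R$
is nilpotent.
\end{itemize}
Assume $(\star)$. For $i\le d$ and $j\ge1$, we let $Z_{i,j}$ be the
variety provided by the first alternative, or the variety of any
presentation if the second holds. For $i\le d$, we let $Z_{i,0}$ be a
smooth linear section of $X$ of dimension $i$. For $i>d$ and $j\ge i-d$,
we put $Z_{i,j}=Z_{2d-i,\,j-i+d}$. Since
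$H_i(X)=\Lambda_{2d-i}H_{2d-i}(X)=\N^{i-d}H_i(X)$ for $i>d$, the space
$\Gr^j_{\N}H_i(X)$ vanishes unless
\begin{equation}\label{range}
\max(0,i-d)\le j\le i/2 .
\end{equation}
We use the polarization defined by $L$, recalled in \S\ref{filt}, to split
the niveau filtration.

\begin{maintheorem}[{\cite[Th.~1]{Vial}}]\label{T1}
Assume $(\star)$. For all $i$ and $j$, the orthogonal projector of
$H_*(X)$ onto $\Gr^j_{\N}H_i(X)$ is induced by a cycle $\pi_{i,j}\in R$.
Outside the range \eqref{range} one can take $\pi_{i,j}=0$, and inside it
one can take $\pi_{i,j}=fg$ with $g\in\CH_{d-j}(X\times Z_{i,j})$ and
$f\in\CH_{i-j}(Z_{i,j}\times X)$.
\end{maintheorem}

\begin{maintheorem}[{\cite[Th.~2]{Vial}}]\label{T2}
Assume $(\star)$ and $(\star\star)$. Then $\Delta_X$ is a sum of mutually
orthogonal idempotents $\Pi_{i,j}\in R$ homologous to the $\pi_{i,j}$.
Every such family has the following properties.
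\begin{enumerate}
\item $\Pi_{i,j}\CH_l(X)=0$ if $l<j$ or $l>i-j$.
\item $\Pi_{i,j}\CH_l(X)=0$ if $l=i-j$ and $i<2l$.
\item $\Pi_{i,j}\CH_l(X)=0$ if $l+1=i-j$ and $i\le2l$.
\item $\Pi_{i,j}$ vanishes exactly when $\Gr^j_{\N}H_i(X)$ does.
\item The kernel of $\Pi_{2l,l}$ on $\CH_l(X)$ is
$\CH_l(X)_{\mathrm{hom}}$.
\item If $k$ is algebraically closed, then $\Pi_{2l+1,l}$ and $\AJ$ have
the same kernel on the group $\CH_l(X)_{\mathrm{alg}}$ of algebraically
trivial cycles.
\end{enumerate}
\end{maintheorem}

\subsection{The filtration and its splitting}\label{filt}

\paragraph{The polarization.}
Let $P^a\subseteq H^a(X)$ be the primitive part, so that $H^*(X)$ is the
direct sum of the spaces $L^rP^a$ with $0\le r\le d-a$. Put
$*(L^rx)=(-1)^{a(a+1)/2}L^{d-a-r}x$ for $x\in P^a$. By the Hodge--Riemann
relations, $Q(x,y)=\langle x,*y\rangle$ is, up to sign, a polarization of
$H_i(X)$. Likewise, on a variety of dimension $n$, the intersection form
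is up to sign a polarization of the primitive part of $H_n$. We use
positivity only through the following standard consequence.
\begin{itemize}
\item[(H)] A polarization is non-degenerate on every sub-Hodge structure.
\end{itemize}
Let $V_{i,j}$ be the $Q$-orthogonal complement of $\N^{j+1}H_i(X)$ in
$\N^jH_i(X)$. By (H) we have orthogonal decompositions
\[
\N^jH_i(X)=\bigoplus_{j'\ge j}V_{i,j'} .
\]
Thus $V_{i,j}\cong\Gr^j_{\N}H_i(X)$, and the projectors in Theorem
\ref{T1} are those of $H_*(X)=\bigoplus V_{i,j}$.

The next fact is due to Kleiman \cite[Th.~4-1]{Kleiman94}. We recall an
argument, which is valid over $k$.

\begin{proposition}\label{star}
If $X$ satisfies $\mathrm{B}$, there is a correspondence $\theta_i$ of
degree $d-i$ which acts as $*$ on $H_i(X)$ and as zero in the other
degrees.
\end{proposition}

\begin{proof}
For $0\le r,s\le d-a$, consider the operator which sends $L^rx$ to $L^sx$
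for $x\in P^a$ and kills the other Lefschetz summands. It suffices to show
that these operators are algebraic, which we do by induction on $a$. By
the case $r=s$ of the inductive hypothesis, some $q\in R$ induces the
projector onto the sum of the summands $L^mP^b$ with $b\ge a$. This sum
lies in cohomological degrees $a,\dots,2d-a$, and its part of degree
$2d-a$ is $L^{d-a}P^a$. As $\Lambda_a$ lowers cohomological degree by
$2(d-a)$, the correspondence $q\Lambda_aq$ sends $L^{d-a}x$ to $x$ for
$x\in P^a$ and kills the other summands. Take $L^sq\Lambda_aqL^{d-a-r}$.
\end{proof}

\paragraph{Non-primitive classes.}
The two alternatives in $(\star)$ enter only through the following lemma.

\begin{lemma}\label{drop}
Assume $(\star)$. Let $(i,j)$ satisfy \eqref{range}, and put $n=i-2j$ and
$Z=Z_{i,j}$. There is a correspondence $\Gamma$ of degree $j$ from $Z$ to
$X$ such that
\begin{equation}\label{key}
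\Gamma H_n(Z)=\N^jH_i(X)
\qquad\text{and}\qquad
\Gamma LH_{n+2}(Z)\subseteq\N^{j+1}H_i(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $i\le d$ and $j\ge1$, and let $(Z,\Gamma)$ be the chosen presentation.
If $Z$ satisfies $\mathrm{B}_{n-2}$, then
$H_{n+2}(Z)=\Lambda_{n-2}H_{n-2}(Z)$, and the inclusion holds because
$\Gamma L\Lambda_{n-2}$ has degree $j+1$. If
$N^{j+1}H_i(X)=\N^{j+1}H_i(X)$, it holds because $H_{n+2}(Z)=H^{n-2}(Z)$
and $\Gamma L\in\CH_{i-j-1}(Z\times X)$.

For $i\le d$ and $j=0$, take for $\Gamma$ the graph of the inclusion
$\iota:Z\to X$. By weak Lefschetz, $\iota_*$ is surjective on $H_i$ and
bijective on $H_{i-2}$. Since $\iota_*\iota^*=L^{d-i}$, the correspondence
$\iota^*\Lambda_{i-2}\iota_*$ inverts $L^2:H_{i+2}(Z)\to H_{i-2}(Z)$. So
$Z$ satisfies $\mathrm{B}_{n-2}$ and we conclude as before.

For $i>d$, the mutually inverse maps $\Lambda_{2d-i}$ and $L^{i-d}$
identify $\N^mH_{2d-i}(X)$ with $\N^{m+i-d}H_i(X)$ for every $m$. Compose
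the correspondence found for $(2d-i,\,j-i+d)$ with $\Lambda_{2d-i}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

One lemma produces both the homological projectors and their lifts.

\begin{lemma}\label{poly}
Suppose that $\varphi\in R$ acts as an automorphism on $V_{i,j}$ and as
zero on the other $V_{i',j'}$. Then there is $F\in t\,\Q[t]$ such that
$F(\varphi)$ induces the projector onto $V_{i,j}$. Under $(\star\star)$,
one can choose $F$ so that $F(\varphi)$ is an idempotent of $R$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\varphi$ on $V_{i,j}$.
Then $\chi(0)\ne0$, and $\varphi\chi(\varphi)$ is homologically trivial.
For any $m\ge1$ there is $F$ with $F\equiv0\pmod{t^m}$ and
$F\equiv1\pmod{\chi^m}$, and $F(\varphi)$ induces the projector. Under
$(\star\star)$, choose $m$ with $(\varphi\chi(\varphi))^m=0$ and note that
$(t\chi)^m$ divides $F^2-F$.
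\end{proof}

We fix $i$ and argue by descending induction on $j$ in the range
\eqref{range}. Write $V=V_{i,j}$, take $n$, $Z$ and $\Gamma$ from Lemma
\ref{drop}, and put
\[
\gamma=\Big(1-\sum_{j'>j}\pi_{i,j'}\Big)\Gamma,
\qquad
g={}^t\gamma\,\theta_i\in\CH_{d-j}(X\times Z).
\]
By \eqref{key}, we have $\gamma H_n(Z)=V$ and $\gamma LH_{n+2}(Z)=0$. The
correspondence $g$ kills $H_m(X)$ for $m\ne i$, and
\begin{equation}\label{adj}
\langle z,gy\rangle=\pm\,Q(\gamma z,y)
\qquad\text{for } z\in H_n(Z),\ y\in H_i(X).
\end{equation}
Hence the kernel of $g$ on $H_i(X)$ is $V^\perp$, and the sub-Hodge
structure $W=gH_i(X)$ is orthogonal to $LH_{n+2}(Z)$, that is, primitive.
By (H), the intersection form is non-degenerate on $W$. By \eqref{adj}
again, a class $z\in W$ with $\gamma z=0$ is orthogonal to $W$, so
$\gamma$ is injective on $W$.

Thus $\varphi=\gamma g$ maps $H_i(X)$ into $V$ with kernel $V^\perp$, and
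kills the other degrees. Lemma \ref{poly} applies. Writing $F(t)=G(t)t$,
we set $\pi_{i,j}=F(\varphi)=fg$ with $f=G(\varphi)\gamma$. \qed

\subsection{Proof of Theorem \ref{T2}}

\paragraph{Existence of the idempotents, and proof of 4.}
By $(\star\star)$, a homologically trivial idempotent is nilpotent, hence
zero. This proves 4 for any family. To construct a family, treat the
finitely many pairs \eqref{range} one after another. Let $q$ be $1$ minus
the sum of the idempotents already obtained, and apply Lemma \ref{poly} to
$q\pi_{i,j}q$, which is homologous to $\pi_{i,j}$. The resulting
idempotent $\Pi_{i,j}$ lies in $qRq$, so it is orthogonal to the earlier
ones. At the end, $1-\sum\Pi_{i,j}$ is a homologically trivial idempotent
and therefore vanishes.

\paragraph{Detecting cycles on $Z_{i,j}$.}
We use two classical facts, valid for all varieties.
\begin{itemize}
\item[(F)] The maps $\cl$ and $\AJ$ commute with correspondences, whose
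action on $J_l(Y)\otimes\Q=H_{2l+1}(Y,\mathbf{R})/H_{2l+1}(Y,\Q)$ is
induced by their action on $H_{2l+1}$; see \cite[\S7]{EV}.
\item[(D)] The map $\cl$ is injective on $\CH^0(Y)$, and $\AJ$ is
injective on $\CH^1(Y)_{\mathrm{hom}}$.
\end{itemize}
Over $\C$, the second half of (D) is Abel's theorem for divisors. It holds
over $k$ because $\CH_*(Y)\to\CH_*(Y_\C)$ is injective with rational
coefficients \cite[Lemma 1A.3]{Bloch}.

\begin{lemma}\label{detect}
Assume $(\star)$ and $(\star\star)$. Let $\Pi\in R$ be any idempotent
homologous to $\pi_{i,j}$, and let $y\in\Pi\CH_l(X)$. Then $y=0$ in each
of the following cases:
\begin{itemize}
\item[\rm(a)] $l<j$ or $l>i-j$;
\item[\rm(b)] $l=i-j$ and $\cl(y)=0$;
\item[\rm(c)] $l+1=i-j$, $\cl(y)=0$ and $\AJ(y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume \eqref{range}, as otherwise $\Pi=0$. Write $\pi_{i,j}=fg$ as
in Theorem \ref{T1}. Since $fg-\Pi$ is nilpotent, $u=1-\Pi+fg$ is a unit
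of $R$. From $\Pi y=y$ we get $uy=fgy$, so it suffices to show that
\[
gy\in\CH_{l-j}(Z_{i,j})=\CH^{i-j-l}(Z_{i,j})
\]
vanishes. In case (a) this group is zero. In cases (b) and (c), apply (F)
and (D).
\end{proof}

\paragraph{Proof of 1, 2, 3, 5 and 6.}
Let $x\in\CH_l(X)$ and $y=\Pi_{i,j}x$. Viewing $x$ as a correspondence of
degree $l$ from a point, we see that $\cl(x)\in\N^lH_{2l}(X)=V_{2l,l}$.
Therefore $\cl(y)=\cl(x)$ if $(i,j)=(2l,l)$, and $\cl(y)=0$ otherwise.

Assertion 1 is case (a) of Lemma \ref{detect}, and assertions 2 and 5 now
follow from case (b).

In 3, we have $(i,j)\ne(2l,l)$ because $i-j=l+1$, so $\cl(y)=0$. Since
$i\le2l$, the idempotent $\Pi_{i,j}$ kills $H_{2l+1}(X)$. Hence
$\AJ(y)=\AJ(\Pi_{i,j}y)=0$ by (F), and case (c) applies.

In 6, we have $(i,j)=(2l+1,l)$ and $x$ is algebraically trivial. So $x=Tz$
for a homologically trivial zero-cycle $z$ on a curve $C$ and a
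correspondence $T$ of degree $l$ from $C$ to $X$. Since
$TH_1(C)\subseteq\N^lH_{2l+1}(X)=V_{2l+1,l}$, the correspondences
$\Pi_{i,j}T$ and $T$ agree on $H_1(C)$, and (F) gives $\AJ(y)=\AJ(x)$. By
case (c), $y=0$ if and only if $\AJ(x)=0$. \qed

\section{Some complements}

\begin{remark}
In \cite{Vial} the splitting of $\N$ is also described by a form $Q_i$,
which up to a global sign is $Q$ with the factors $(-1)^{a(a+1)/2}$
omitted. The two forms give the same projectors. Indeed
$Q_i(x,y)=\pm Q(x,\sigma y)$, where the involution $\sigma$ acts as
$(-1)^{a(a+1)/2}$ on $L^rP^a$. By the proof of Proposition \ref{star},
$\sigma$ is induced by an element of $R$, so it preserves $\N^jH_i(X)$.
This subspace therefore has the same orthogonal complement for $Q_i$ as
for $Q$.
\end{remark}

\begin{remark}
The proofs use $(\star)$ only through property $\mathrm{B}$ for $X$ and
the existence of presentations satisfying \eqref{key}. In particular, in
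the first alternative of $(\star)$ it is enough to assume the single
property $\mathrm{B}_{i-2j-2}$ for $Z_{i,j}$.
\end{remark}

\end{document}
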